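\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{que}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\fr}{Fra\"iss\'e }
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\hG}{\widehat{G}}

\begin{document}
\title{Big Ramsey degrees and Roelcke precompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if a \fr structure has finite big Ramsey degrees, then its automorphism group is Roelcke precompact. Thus infinite branching in the tree of types always forces an infinite big Ramsey degree, and a \fr structure with finite big Ramsey degrees and finitely many kinds of vertices is $\omega$-categorical. This was known for special families, such as Urysohn ultrametric spaces and structures without forbidden configurations. We make no assumption on the arities or on the kind of amalgamation. The proof uses Zucker's method of bounding the levels of a subflow of the Samuel compactification by means of unavoidable colorings.
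\end{abstract}

\section{Introduction, definitions, and statement of the main theorem}

The infinite Ramsey theorem, in symbols
\[
\omega\rightarrow(\omega)^k_r,
\]
reduces any $r$-coloring of the $k$-element subsets of $\omega$ to one color on a copy of $\omega$. If the copy is required to retain some additional structure, one color is usually too much to ask for. One hopes instead for a bound on the number of colors which does not depend on $r$.

Here is an example where even this fails. Let $U=\{v_n:n<\omega\}$ be the set of eventually zero sequences of natural numbers, where two sequences are at distance $2^{-k}$ if their longest common initial segment has length $k$. Suppose $x$ is at distance $1$ from $v_n$ and is not among $v_0,\dots,v_n$. Color the pair $(v_n,x)$ by the length of the longest initial segment that $x$ shares with one of $v_0,\dots,v_n$. Then every $k\geq1$ occurs as a color in every isometric copy of $U$. Indeed, pick $v_m$ and $v_n$ in the copy, at distance $1$ and with $m<n$. The copy has infinitely many points which agree with $v_m$ in the first $k$ coordinates and differ from each other in the next one, and all but finitely many of these give color $k$.

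This coloring exploits the fact that two points of $U$ can be placed relative to each other in infinitely many ways. It also depends heavily on the geometry of $U$. The purpose of this paper is to show that no geometry is needed.

Let us fix terminology. Languages are countable and, until Section \ref{ExampleSection}, relational. A \emph{\fr structure} is a countably infinite structure $\bK$ in which every isomorphism between finite substructures extends to an automorphism. We write $\emb(\bA,\bK)$ for the set of embeddings of $\bA$ into $\bK$, and $\emb(\bK)$ for $\emb(\bK,\bK)$.

\begin{defin}[\cite{KPT}]
Let $\bA$ be a finite substructure of $\bK$. The \emph{big Ramsey degree} of $\bA$ is the least $t$ such that for every finite coloring $\chi$ of $\emb(\bA,\bK)$, there is $\eta\in\emb(\bK)$ for which $\chi$ takes at most $t$ values on $\eta\circ\emb(\bA,\bK)$. If there is such a $t<\omega$ for each $\bA$, then $\bK$ has \emph{finite big Ramsey degrees}.
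\end{defin}

Upper bounds for big Ramsey degrees are normally obtained from the \emph{tree of types} of $\bK$; see the survey \cite{HZ}. One enumerates $K$ and takes as the nodes on level $n$ the orbits on $K$ of the pointwise stabilizer of the first $n$ vertices, ordered by reverse inclusion. Level $0$ consists of the isomorphism types of single vertices. The partition theorems which are then applied, such as Milliken's, require each node to have finitely many immediate successors. This raises the question of whether finite branching is a limitation of the method or a necessity.

\begin{que}\label{MainQue}
Can a \fr structure with finite big Ramsey degrees have an infinitely branching node in its tree of types? In particular, can a vertex-transitive \fr structure have finite big Ramsey degrees without being $\omega$-categorical?
\end{que}

The question has been studied one family at a time. Nguyen Van Th\'e \cite{NVT} showed that Urysohn ultrametric spaces with infinitely many distances, such as $U$, do not have finite big Ramsey degrees. Delhomm\'e, Laflamme, Pouzet, and Sauer \cite{DLPS} found bad vertex colorings for unbounded metric spaces and for the rational Urysohn sphere. Braunfeld, Chodounsk\'y, de Rancourt, Hubi\v{c}ka, Kawach, and Kone\v{c}n\'y \cite{BCR} proved that unrestricted structures have finite big Ramsey degrees when there are finitely many relations of each arity greater than one. As a test of whether this is tight, they asked about the random graph with countably many edge labels (see also \cite[Problem 1.3]{ABC}). Hubi\v{c}ka, Kone\v{c}n\'y, Todor\v{c}evi\'c, and Zucker \cite{HKTZ} showed that this graph and its hypergraph analogues have infinite big Ramsey degrees, which completed the unrestricted case. For arbitrary \fr structures, Hjorth's oscillation theorem \cite{Hj} shows that some big Ramsey degree is at least two whenever $\aut(\bK)$ is non-trivial.

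We answer Question \ref{MainQue} in general. A topological group $G$ is \emph{Roelcke precompact} if for each neighborhood $V$ of the identity, $G=VFV$ for some finite $F$.

\begin{theorem}\label{Main}
Let $\bK$ be a \fr structure with finite big Ramsey degrees. Then for all finite substructures $\bA$ and $\bB$, the group $\aut(\bK)$ has finitely many orbits on $\emb(\bA,\bK)\times\emb(\bB,\bK)$. Hence $\aut(\bK)$ is Roelcke precompact, and every node in the tree of types of $\bK$ has finitely many immediate successors.
\end{theorem}

\begin{cor}\label{Categorical}
Let $\bK$ be a \fr structure with finite big Ramsey degrees and finitely many one-point substructures up to isomorphism. Then $\bK$ is $\omega$-categorical.
\end{cor}

Nothing of the kind holds for small Ramsey degrees, since finite ordered rational metric spaces form a Ramsey class \cite{Ne}. We will also see that homogeneity cannot be dropped.

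Our starting point is an idea from Zucker's work on completion flows \cite{Z}. Set $G=\aut(\bK)$, and suppose that a point $u$ of the Samuel compactification $S(G)$ lies in the orbit closure of $u\eta$ for every $\eta\in\emb(\bK)$. Then $u$ induces colorings whose colors appear in every copy of $\bK$. Consequently the big Ramsey degree of $\bA$ bounds the number of ultrafilters that $u$ determines on $\emb(\bA,\bK)$. Zucker uses this to construct universal completion flows. We apply it to $G$ and to its point stabilizers in order to cut every orbit into finitely many pieces, called \emph{atoms}, which satisfy a strong pigeonhole principle. If a stabilizer has infinitely many orbits inside one orbit of $G$, we show that infinitely many of their atoms can be moved into one another, finite piece by finite piece. This lets us build infinitely many kinds of configurations that we call \emph{ladders}, and a last coloring shows that there can be only finitely many.

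Some of the colorings adapt known ideas. Comparing orbits by their finite substructures goes back to El-Zahar and Sauer \cite{ES,Sa}, and making this comparison at a level named by another vertex is in the spirit of the age changes of \cite{BCD}. Lemma \ref{Chains} rests on the device, due to \cite{HKTZ}, of retaining at each level of the tree of types a finite but rapidly growing set of labels.

Section \ref{BackgroundSection} sets up notation and recalls what we need about $S(G)$. Section \ref{AtomSection} gives two ways of bounding degrees from below and constructs the atoms. Section \ref{CompareSection} compares atoms, and Section \ref{LadderSection} counts ladders. Theorem \ref{Main} is proved in Section \ref{ProofSection}. Examples are collected in Section \ref{ExampleSection}, and further consequences and questions in Section \ref{QuestionSection}.

\section{Background}\label{BackgroundSection}

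\subsection{Sorts and degrees}

Since we will pass to stabilizers, it is convenient to work with permutation groups. Let $K$ be a countably infinite set and $G$ a closed subgroup of $\mathrm{Sym}(K)$. Write $\hG$ for the monoid of all maps $K\to K$ which agree on each finite set with a member of $G$. If $G=\aut(\bK)$ for a \fr structure $\bK$, then $\hG=\emb(\bK)$. Every closed $G$ arises in this way, as one sees by naming its orbits.

A \emph{sort} is an orbit of $G$ on some $K^n$. For $G=\aut(\bK)$, the sorts are the sets $\emb(\bA,\bK)$, up to repetition of coordinates. A set is \emph{orbit-finite} if it is a finite union of sorts. We regard a finite sequence of tuples as a tuple. The \emph{type} $\tp(x,y)$ of a pair of tuples is the sort containing $(x,y)$. Members of $\hG$ act injectively on each sort and preserve types. If $W$ is a set of pairs, put $W(v)=\{x:(v,x)\in W\}$.

Let $a$ be a tuple with sort $A$ and stabilizer $G_a$, and let $\Omega$ be a sort. Then $R\mapsto R(a)$ is a bijection from the types contained in $A\times\Omega$ to the $G_a$-orbits on $\Omega$. Note also that $\widehat{G_a}=\{\eta\in\hG:\eta a=a\}$.

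\begin{defin}
Let $W$ be orbit-finite.
\begin{enumerate}
\item The \emph{degree} $\deg(W)$ is the least $t$ such that every finite coloring of $W$ takes at most $t$ values on $\eta W$ for some $\eta\in\hG$. It is $\infty$ if there is no such $t$.
\item A set $X\subseteq W$ is \emph{unavoidable} if it meets $\eta W$ for every $\eta\in\hG$.
\item The group $G$ has \emph{finite degrees} if every sort has finite degree.
\end{enumerate}
\end{defin}

Treating two sets one after the other gives $\deg(W_0\cup W_1)\leq\deg(W_0)+\deg(W_1)$. So if $G$ has finite degrees, then every orbit-finite set has finite degree. The next lemma is the analogue of the fact that Ramsey structures remain Ramsey when constants are added \cite{BPT}.

\begin{lemma}\label{Stabilizer}
If $G$ has finite degrees, then so does $G_a$ for every tuple $a$.
\end{lemma}

\begin{proof}
Let $R(a)$ be a $G_a$-orbit, where $R$ is a type, and let $\chi$ be a finite coloring of $R(a)$. For each $v$ in the sort of $a$, choose $g_v\in G$ with $g_va=v$. Color $R$ by $\chi'(v,x)=\chi(g_v^{-1}x)$, and find $\eta\in\hG$ such that $\chi'$ takes at most $\deg(R)$ values on $\eta R$. Then $\zeta=g_{\eta a}^{-1}\eta$ lies in $\widehat{G_a}$, and $\chi(\zeta x)=\chi'(\eta a,\eta x)$ for all $x\in R(a)$.
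\end{proof}

If $X$ and $Y$ are subsets of a sort $\Omega$, write $X\preceq Y$ if for every finite $F\subseteq X$ there is $g\in G$ with $gF\subseteq Y$. A set $T\subseteq\Omega$ is \emph{thick} if $\Omega\preceq T$. If $T$ is thick and $\eta\in\hG$, then $\eta T$ is thick. When these notions are taken with respect to $G_a$, we speak of $G_a$-sorts, $G_a$-thick sets, and so on. The symbols $\tp$ and $\preceq$ continue to refer to $G$.

\subsection{The Samuel compactification}

Write $\beta\Omega$ for the space of ultrafilters on a sort $\Omega$, and identify points with principal ultrafilters. We use only the following properties of the Samuel compactification. They can be found in \cite[Section 2]{Z}.

\begin{fact}\label{Samuel}
There is a compact Hausdorff space $S(G)$ with a semigroup operation, containing $\hG$ as a subsemigroup and $G$ as a dense subset, with the following properties.
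\begin{enumerate}
\item For each sort $\Omega$, the action of $\hG$ on $\Omega$ extends to a left action of $S(G)$ on $\beta\Omega$.
\item For each $x\in\Omega$, the map $\alpha\mapsto\alpha x$ is continuous.
\item For $X\subseteq\Omega$ and $p\in\beta\Omega$, we have $X\in\alpha p$ iff $\{x\in\Omega:X\in\alpha x\}\in p$.
\item There is an idempotent $u\in S(G)$ such that for every $\alpha\in S(G)$, there is $\gamma\in S(G)$ with $u\alpha\gamma=u$.
\end{enumerate}
\end{fact}

For (4), take any idempotent in a minimal right ideal.

\begin{lemma}\label{Approx}\mbox{}
\begin{enumerate}
\item Let $\alpha\in S(G)$, let $x_0,\dots,x_{n-1}$ be tuples, and suppose $X_i\in\alpha x_i$ for each $i<n$. Then some $g\in G$ satisfies $gx_i\in X_i$ for each $i<n$.
\item If $T\subseteq\Omega$ is thick, then there is $\alpha\in S(G)$ with $T\in\alpha p$ for every $p\in\beta\Omega$.
\end{enumerate}
\end{lemma}

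\begin{proof}
Sets of the form $\{\alpha:X\in\alpha x\}$ are clopen by Fact \ref{Samuel}(2), so (1) follows from the density of $G$. If $T$ is thick, then the sets $\{\alpha:T\in\alpha x\}$ for $x\in\Omega$ have the finite intersection property. By Fact \ref{Samuel}(3), any $\alpha$ in their intersection satisfies (2).
\end{proof}

\section{Unavoidable sets and atoms}\label{AtomSection}

From here to the end of Section \ref{ProofSection}, we assume that $G$ has finite degrees.

\begin{lemma}\label{Count}
Let $W$ be orbit-finite, and let $(U_i)_{i\in I}$ be a family of unavoidable subsets of $W$. If each point of $W$ lies in $U_i$ for at most $w<\omega$ indices $i$, then $|I|\leq w\cdot\deg(W)$.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite. Color $x$ by $\{i:x\in U_i\}$, and find $\eta\in\hG$ such that at most $\deg(W)$ colors appear on $\eta W$. These colors are sets of size at most $w$, and they cover $I$.
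\end{proof}

The next lemma allows us to build an unavoidable set as though we already knew where the copy sends one given tuple. An \emph{ideal} is a non-empty family of sets closed under subsets and finite unions.

\begin{lemma}\label{Marking}
Let $W$ be orbit-finite, let $\mathcal I$ be an ideal of subsets of $W$, let $a$ be a tuple with sort $A$, and let $t<\omega$. Suppose that for all $v\in A$ and $M\in\mathcal I$, there are pairwise disjoint $X_0,\dots,X_t\in\mathcal I$ such that
\begin{equation}\label{Escape}
\eta W\cap X_c\not\subseteq M\quad\text{whenever } c\leq t,\ \eta\in\hG,\text{ and }\eta a=v.
\end{equation}
Then $\deg(W)>t$.
\end{lemma}

\begin{proof}
List $A$ as $v_0,v_1,\dots$, and set $M_0=\emptyset$. Given $M_n\in\mathcal I$, apply the hypothesis to $v_n$ and $M_n$ to obtain $X_{n,0},\dots,X_{n,t}$, and set $M_{n+1}=M_n\cup\bigcup_{c}X_{n,c}$. The $t+1$ sets
\[
U_c=\bigcup_n\,(X_{n,c}\setminus M_n)
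\]
are pairwise disjoint. Each $\eta\in\hG$ sends $a$ to some $v_n$, so every $U_c$ is unavoidable. Now apply Lemma \ref{Count}.
\end{proof}

Fix an idempotent $u$ as in Fact \ref{Samuel}(4). The following is the argument of \cite[Lemma 5.2]{Z}.

\begin{lemma}\label{Levels}
For every sort $\Omega$, the set $\{ux:x\in\Omega\}$ has at most $\deg(\Omega)$ elements.
\end{lemma}

\begin{proof}
Suppose $ux_0,\dots,ux_{n-1}$ are distinct, and choose pairwise disjoint sets $X_i\in ux_i$. Then the sets $U_i=\{x\in\Omega:X_i\in ux\}$ are pairwise disjoint. Given $\eta\in\hG$, find $\gamma$ with $u\eta\gamma=u$. Then $X_i\in u\eta(\gamma x_i)$, so by Fact \ref{Samuel}(3) there is $x\in\Omega$ with $X_i\in u\eta x$. This says that $\eta x\in U_i$. Thus each $U_i$ is unavoidable, and $n\leq\deg(\Omega)$.
\end{proof}

\begin{defin}
The \emph{atoms} of a sort $\Omega$ are the non-empty fibers of the map $x\mapsto ux$ on $\Omega$.
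\end{defin}

So each sort is partitioned into finitely many atoms. They are the color classes of the optimal colorings for small Ramsey degrees studied in \cite{Z0}.

\begin{prop}\label{Atom}
Let $O$ be an atom of the sort $\Omega$.
\begin{enumerate}
\item Let $T\subseteq\Omega$ be thick. Then $T\cap O\neq\emptyset$, and whenever $T\cap O\subseteq X_0\cup\dots\cup X_{r-1}$, there is $i<r$ such that every finite subset of $O$ is mapped into $X_i$ by a member of $G$.
\item There is a finite $E\subseteq\Omega$ such that $gE\cap O\neq\emptyset$ for every $g\in G$.
\item If $\Omega$ is infinite, then $|O|\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $q$ be the common value of $ux$ for $x\in O$. Take $\alpha$ as in Lemma \ref{Approx}(2), find $\gamma$ with $u\alpha\gamma=u$, and put $p=\alpha\gamma q$. Then $T\in p$. Since $u$ is idempotent, we also have $up=uq=q$. Exactly one atom $O'$ belongs to $p$, and Fact \ref{Samuel}(3) shows that $up=ux'$ for $x'\in O'$. Hence $O'=O$, and $T\cap O\in p$. It follows that $X_i\cap\Omega\in p$ for some $i$. As $(\alpha\gamma u)x=p$ for every $x\in O$, Lemma \ref{Approx}(1) finishes the proof.

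By (1), the set $\Omega\setminus O$ is not thick, which is the statement of (2). For (3), if $O=\{x\}$, then (2) gives $g^{-1}x\in E$ for every $g\in G$, so $\Omega$ is finite.
\end{proof}

By Lemma \ref{Stabilizer}, everything in this section also applies to each $G_a$. We fix a suitable idempotent in each $S(G_a)$ and call the resulting sets \emph{$G_a$-atoms}.

\section{Comparing atoms}\label{CompareSection}

We first show that any finite set can be viewed from some point using only a fixed finite list of types.

\begin{prop}\label{Bounded}
Let $A$ be a sort, and let $D$ be orbit-finite. There is an orbit-finite $W\subseteq A\times D$ such that every finite $F\subseteq D$ is contained in $W(y)$ for some $y\in A$. If $A$ is infinite, then $W$ can be chosen so that there are infinitely many such $y$ for each $F$.
\end{prop}

\begin{proof}
We may enlarge $D$ so that $A\subseteq D$. Let $e=(e_0,\dots,e_{s-1})$ list one point from each atom contained in $D$, and let $\Omega$ be the sort of $e$. Let $\mathcal I$ be the ideal on $\Omega$ generated by the sets $R(v)$, where $v\in A$ and $R\subseteq A\times\Omega$ is a type.

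We claim that $\mathcal I$ has a thick member. Suppose not. Fix $a\in A$, and put $t=\deg(\Omega)$. We verify the hypothesis of Lemma \ref{Marking}. Let $v\in A$ and $M\in\mathcal I$, and suppose $X_0,\dots,X_{c-1}\in\mathcal I$ have been chosen. The set $M'=M\cup X_0\cup\dots\cup X_{c-1}$ is not thick, so there is a finite $F\subseteq\Omega$ such that $\eta F\not\subseteq M'$ for all $\eta\in\hG$. Put
\[
X_c=\{x\in\Omega\setminus M':\tp(v,x)=\tp(a,z)\text{ for some }z\in F\}.
\]
This set belongs to $\mathcal I$ and is disjoint from $M'$. If $\eta a=v$, it contains the non-empty set $\eta F\setminus M'$. So (\ref{Escape}) holds, and we reach the contradiction $\deg(\Omega)>t$.

Now apply Lemma \ref{Approx}(2) to a thick member of $\mathcal I$ to obtain $\alpha$, and put $\delta=\alpha u$. The ultrafilter $\delta e$ contains a member of $\mathcal I$, so it contains some $R(v)$. Choose $(v,e')\in R$, and put
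\[
R_j=\tp(v,e'_j),\qquad W=R_0\cup\dots\cup R_{s-1}.
\]
Any $g\in G$ with $ge\in R(v)$ satisfies $ge_j\in R_j(v)$. So $R_j(v)\in\delta e_j$ by Lemma \ref{Approx}(1). If $x$ lies in the atom of $e_j$, then $\delta x=\delta e_j$, and hence $R_j(v)\in\delta x$. Using Lemma \ref{Approx}(1) again, for each finite $F\subseteq D$ we find $g\in G$ with $gF\subseteq W(v)$. Then $F\subseteq W(g^{-1}v)$.

Finally, suppose that $A$ is infinite, and let $z\in A$. By Proposition \ref{Atom}(3), there is $z'\neq z$ with $\delta z'=\delta z$. No member of $G$ sends both $z$ and $z'$ to $v$, so $A\setminus\{v\}\in\delta z$. When choosing $g$, we can therefore also require that $g^{-1}v$ avoid any given finite subset of $A$.
\end{proof}

For the rest of this section, fix an infinite sort $\Omega$, a point $a\in\Omega$, and pairwise disjoint $G_a$-atoms $O_0,O_1,\ldots\subseteq\Omega$. Write $P_k$ for the $G_a$-sort containing $O_k$. The next proof is an abstract version of the coloring of $U$ from the introduction.

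\begin{prop}\label{Up}
There are $k<l$ with $O_k\preceq O_l$.
\end{prop}

\begin{proof}
Let $W\subseteq\Omega\times\Omega$ be given by Proposition \ref{Bounded} with $A=D=\Omega$. The set $\{y:(y,a)\in W\}$ is a finite union of $G_a$-orbits. For each finite $F\subseteq\Omega$ containing $a$, there are infinitely many $y$ with $F\subseteq W(y)$, so one of them lies in an infinite orbit from this finite list. As $F$ runs through an increasing exhaustion of $\Omega$, some infinite $G_a$-orbit $B$ is used infinitely often. It follows that
\begin{equation}\label{Pointer}
P_k\cap W(y)\text{ is $G_a$-thick in $P_k$ for all $y\in B$ and $k<\omega$.}
\end{equation}

Enumerate $\Omega=\{v_n:n<\omega\}$ without repetitions, and choose $g_n\in G$ with $g_na=v_n$. Let $U_k$ consist of those $(v_n,x)\in W$ for which $k$ is the largest member of
\[
\{l\leq n: x\in g_jO_l\text{ for some }j\leq n\}.
\]
The sets $U_k$ are pairwise disjoint. Assuming that the proposition fails, we show that they are all unavoidable, which contradicts Lemma \ref{Count}.

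Fix $k<\omega$ and $\eta\in\hG$. Say $\eta a=v_m$, and put $\zeta=g_m^{-1}\eta\in\widehat{G_a}$. As $B$ is infinite, there is $y\in B$ with $\eta y=v_n$ for some $n\geq\max(m,k)$. By (\ref{Pointer}), the set $T=\zeta(P_k\cap W(y))$ is $G_a$-thick in $P_k$. Consider the finitely many sets $g_m^{-1}g_jO_l$ with $j\leq n$ and $k<l\leq n$. If they covered $T\cap O_k$, then Proposition \ref{Atom}(1), applied to $G_a$, would give $O_k\preceq O_l$ for some $l>k$. So there is $x\in W(y)$ such that $\zeta x$ lies in $O_k$ and in none of these sets. In other words, $\eta x\in g_mO_k$, while $\eta x\notin g_jO_l$ whenever $j\leq n$ and $k<l\leq n$. Thus $(\eta y,\eta x)\in U_k\cap\eta W$.
\end{proof}

In the opposite direction, we can also control the image of $a$. For $b\in\Omega$, write $X\preceq_bY$ if for every finite $F\subseteq X$ there is $g\in G$ with $ga=b$ and $gF\subseteq Y$.

\begin{prop}\label{Down}
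There are $l<\omega$ and $b\in\Omega$ such that $O_k\preceq_bO_l$ for infinitely many $k$.
\end{prop}

\begin{proof}
Suppose not. Let $\mathcal I$ be the ideal on $\Omega$ generated by the sets $gO_l$ for $g\in G$ and $l<\omega$, and put $t=\deg(\Omega)$. We obtain a contradiction by verifying the hypothesis of Lemma \ref{Marking}.

Let $v\in\Omega$, and let $M\subseteq\bigcup_{i<r}h_iO_{l_i}$ with each $h_i\in G$. Put $b_i=h_i^{-1}v$. By our assumption, there are distinct $k_0,\dots,k_t$ such that $O_{k_c}\not\preceq_{b_i}O_{l_i}$ for all $c\leq t$ and $i<r$. Choose $g\in G$ with $ga=v$, and put $X_c=gO_{k_c}$. These are pairwise disjoint members of $\mathcal I$.

Suppose that $\eta a=v$ and $\eta\Omega\cap X_c\subseteq M$, and write $k=k_c$. Since $g^{-1}\eta\in\widehat{G_a}$, the set $T=g^{-1}\eta P_k$ is $G_a$-thick in $P_k$. Moreover,
\[
T\cap O_k\subseteq g^{-1}M\subseteq\bigcup_{i<r}g^{-1}h_iO_{l_i}.
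\]
By Proposition \ref{Atom}(1), there is $i<r$ such that for each finite $F\subseteq O_k$, some $h\in G_a$ satisfies $hF\subseteq g^{-1}h_iO_{l_i}$. Then $h_i^{-1}gh$ sends $a$ to $b_i$ and $F$ into $O_{l_i}$. So $O_k\preceq_{b_i}O_{l_i}$, contrary to the choice of $k_c$. This proves (\ref{Escape}).
\end{proof}

\section{Chains and ladders}\label{LadderSection}

In this section, fix a sort $\Omega$ and an orbit-finite set $W\subseteq\Omega\times\Omega$.

\begin{defin}\mbox{}
\begin{enumerate}
\item A \emph{$W$-chain} is a finite or infinite sequence $(y_n)$ from $\Omega$ such that $(y_m,y_n)\in W$ whenever $m<n$.
\item Let $R\subseteq\Omega\times\Omega$ be a type. A \emph{$(W,R)$-ladder} is a sequence $(x_n,y_n)_{n<\omega}$ of members of $W$ such that $(y_n)$ is a $W$-chain and $\tp(x_n,y_m)=R$ whenever $m<n$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{Chains}
There is $w<\omega$ with the following property. If $x\in\Omega$ and $y_0,\dots,y_{d-1}$ is a $W$-chain such that the types $\tp(x,y_i)$ are pairwise distinct, then $d\leq w$.
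\end{lemma}

\begin{proof}
Suppose not, and fix $a\in\Omega$. Since $G$ is transitive on $\Omega$, there are arbitrarily long $W$-chains $(y_i)$ for which the types $\tp(a,y_i)$ are pairwise distinct. Let $\mathcal I$ consist of the sets $M\subseteq W$ of finite chromatic number, meaning that some finite coloring $\kappa$ of $\Omega$ has $\kappa(y)\neq\kappa(y')$ for every $(y,y')\in M$. This is an ideal. Put $t=\deg(W)$. Once more we verify the hypothesis of Lemma \ref{Marking}.

Let $v\in\Omega$, and let $M\in\mathcal I$ be witnessed by a coloring $\kappa$ with $N$ colors. Cut one long chain as above into chains $C_0,\dots,C_t$ of length $N+1$. The sets $\mathcal T_c=\{\tp(a,y):y\in C_c\}$ are pairwise disjoint. Let $X_c$ consist of those $(y,y')\in W$ for which $\tp(v,y)$ and $\tp(v,y')$ are distinct members of $\mathcal T_c$. The sets $X_c$ are pairwise disjoint, and they belong to $\mathcal I$ because each $\mathcal T_c$ is finite.

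If $\eta a=v$, then two terms of the $W$-chain $\eta C_c$ have the same $\kappa$-color. Taken in the order of the chain, they form a pair which lies in $\eta W\cap X_c$ but not in $M$. So (\ref{Escape}) holds, and $\deg(W)>t$, a contradiction.
\end{proof}

\begin{prop}\label{Ladders}
There are only finitely many types $R$ for which a $(W,R)$-ladder exists.
\end{prop}

\begin{proof}
Fix a linear order of $\Omega$ in which each point has finitely many predecessors. To each $(x,y)\in W$ we attach a \emph{greedy sequence} $z_0,z_1,\dots$ as follows. Given $z_0,\dots,z_{j-1}$, call $z\in\Omega$ a \emph{candidate} if
\begin{enumerate}
\item[(a)] $(z,y)\in W$,
\item[(b)] $(z_i,z)\in W$ for all $i<j$, and
\item[(c)] $\tp(x,z)\neq\tp(x,z_i)$ for all $i<j$.
\end{enumerate}
Let $z_j$ be the least candidate, and stop if there is none. With $w$ as in Lemma \ref{Chains}, every greedy sequence has length at most $w$.

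For each type $R$, let $U_R$ be the set of $(x,y)\in W$ whose greedy sequence has a term $z$ with $\tp(x,z)=R$. Each member of $W$ lies in at most $w$ of these sets. We claim that every $(W,R)$-ladder has a term in $U_R$. The image of a $(W,R)$-ladder under a member of $\hG$ is again one, so the claim shows that $U_R$ is unavoidable whenever such a ladder exists. The proposition then follows from Lemma \ref{Count}.

Suppose that $(x_n,y_n)_{n<\omega}$ is a $(W,R)$-ladder with no term in $U_R$. We construct infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that the greedy sequences of the pairs $(x_n,y_n)$ with $n\in N_j$ all have length at least $j$ and share their first $j$ terms. Put $N_0=\omega$. Given $N_j$, let $z_0,\dots,z_{j-1}$ be the shared terms, and let $m=\min N_j$.

Let $n\in N_j$ with $n>m$. We check that $y_m$ is a candidate for the next term in the greedy sequence of $(x_n,y_n)$. Condition (a) holds because $(y_m,y_n)\in W$. Each $z_i$ occurs in the greedy sequence of $(x_m,y_m)$, so $(z_i,y_m)\in W$, which is (b). Finally $\tp(x_n,y_m)=R$, whereas $\tp(x_n,z_i)\neq R$ because $(x_n,y_n)\notin U_R$. This is (c).

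So the next term exists and is at most $y_m$. It therefore takes a single value for infinitely many $n\in N_j$, and these $n$ form $N_{j+1}$. But the existence of $N_{w+1}$ contradicts the bound on the length of greedy sequences.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{ProofSection}

We now combine the two preceding sections. Recall that $G$ is any closed permutation group of a countably infinite set which has finite degrees.

\begin{theorem}\label{GroupMain}
For any sorts $A$ and $B$, the set $A\times B$ is orbit-finite.
\end{theorem}

\begin{proof}
If $\Omega$ is any sort contained in $A\times B$, then $\Omega\times\Omega$ maps equivariantly onto $A\times B$. So it is enough to show that $\Omega\times\Omega$ is orbit-finite for every sort $\Omega$.

Suppose that $R_0,R_1,\dots$ are distinct types contained in $\Omega\times\Omega$. Then $\Omega$ is infinite. Fix $a\in\Omega$, and choose $G_a$-atoms $O_k\subseteq R_k(a)$. They are pairwise disjoint. Proposition \ref{Up} applies to every subsequence, so by Ramsey's theorem we may assume that $O_k\preceq O_l$ whenever $k<l$. By Proposition \ref{Down}, there are $l<\omega$, $b\in\Omega$, and an infinite set $J$ of indices greater than $l$ such that, writing $O=O_l$, we have
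\[
O\preceq O_k\preceq_bO\qquad\text{for all }k\in J.
\]
Let $k\in J$, and let $F\subseteq O$ be finite. Choose $g_0\in G$ with $g_0F\subseteq O_k$, and then $g_1\in G$ with $g_1a=b$ and $g_1g_0F\subseteq O$. Since $g_0F\subseteq R_k(a)$, we also have $g_1g_0F\subseteq R_k(b)$. This shows that
\begin{equation}\label{Return}
O\preceq O\cap R_k(b)\qquad\text{for all }k\in J.
\end{equation}

Next we find an orbit-finite $W\subseteq\Omega\times\Omega$, independent of $k$, with the following property:
\begin{equation}\label{Apex}
\text{for each finite $F\subseteq O$, there is $y\in O$ with $(z,y)\in W$ for all $z\in F\cup\{b\}$.}
\end{equation}
By Proposition \ref{Atom}(2) for $G_a$, there is a tuple $e=(e_0,\dots,e_{s-1})$ from $R_l(a)$ such that every member of the orbit $G_ae$ has an entry in $O$. Apply Proposition \ref{Bounded} to the group $G_a$, the $G_a$-sort $G_ae$, and the set $D=R_l(a)\cup G_ab$. This gives a finite union $W'\subseteq G_ae\times D$ of $G_a$-orbits. Let $W$ be the union of the types $\tp(z,e'_j)$ for $(e',z)\in W'$ and $j<s$. There are only finitely many of these types. Given a finite $F\subseteq O$, choose $e'\in G_ae$ with $F\cup\{b\}\subseteq W'(e')$, and let $y$ be an entry of $e'$ which lies in $O$. This proves (\ref{Apex}).

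Now fix $k\in J$. We build a $(W,R_k)$-ladder by recursion, maintaining the condition that some member of $G$ maps $Y_n=\{y_m:m<n\}$ into $O$. Given $Y_n$, use this condition and (\ref{Return}) to find $g\in G$ with $gY_n\subseteq O\cap R_k(b)$. Let $y\in O$ be given by (\ref{Apex}) for $F=gY_n$, and put
\[
x_n=g^{-1}b,\qquad y_n=g^{-1}y.
\]
Then $(x_n,y_n)\in W$. For each $m<n$, we have $(y_m,y_n)\in W$ and $\tp(x_n,y_m)=\tp(b,gy_m)=R_k$. Also $gY_{n+1}\subseteq O$, so the recursion continues.

Hence a $(W,R_k)$-ladder exists for each of the infinitely many $k\in J$. This contradicts Proposition \ref{Ladders}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} and Corollary \ref{Categorical}]
The first assertion of Theorem \ref{Main} is Theorem \ref{GroupMain} for $G=\aut(\bK)$. It follows that each stabilizer $G_a$ has finitely many orbits on each sort. Applied to sorts of single vertices, this gives finite branching. Applied to the sort of $a$, it says that there are finitely many double cosets $G_agG_a$. The groups $G_a$ form a neighborhood base at the identity, so $G$ is Roelcke precompact.

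If $K$ is orbit-finite, then by induction so is every $K^n$. Thus $\bK$ is $\omega$-categorical by the Ryll-Nardzewski theorem.
\end{proof}

\section{Examples and applications}\label{ExampleSection}

\subsection{Labeled hypergraphs, metric spaces, and algebraic structures}

Let $k\geq2$, and consider a countable homogeneous complete $k$-uniform hypergraph with labeled edges. If infinitely many labels occur, then by Corollary \ref{Categorical} some big Ramsey degree is infinite, whichever configurations are forbidden. Likewise, a countable homogeneous metric space with finite big Ramsey degrees has only finitely many distances. For their particular structures, the results of \cite{HKTZ,NVT} also identify substructures of infinite degree.

Theorem \ref{GroupMain} applies equally to countable structures with function symbols which are homogeneous for finitely generated substructures, since there too $\hG$ is the monoid of self-embeddings. For instance, the involutions of Hall's universal locally finite group form one sort, and pairs of them generate dihedral groups of unbounded order. So Hall's group does not have finite big Ramsey degrees.

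\subsection{Simple and stable structures}

Once $\omega$-categoricity is available, the kind of coloring used in Proposition \ref{Up} also controls forking. We use standard facts about simple theories from \cite{Wa}.

\begin{cor}
Let $\bK$ be as in Corollary \ref{Categorical}. If the theory of $\bK$ is simple, then it is supersimple of finite SU-rank. If it is stable, then it is $\omega$-stable.
\end{cor}

\begin{proof}
By Corollary \ref{Categorical}, the structure $\bK$ is saturated and $K\times K$ is orbit-finite. For a complete $1$-type $p$ over a finite set, let $\rho(p)$ be the family of all its local ranks $D(p,\varphi,k)$. In a simple theory, an extension of $p$ forks iff one of these ranks drops. Enumerate $K=\{v_n:n<\omega\}$, and color $(v_n,x)$ by the value of $\rho$ on the type of $x$ over $C_n=\{v_0,\dots,v_n\}$.

Let $p$ be a $1$-type over a finite $B\subseteq K$, and let $\eta\in\emb(\bK)$. Choose $v_n\in\eta K$ with $\eta B\subseteq C_n$, and a Morley sequence $(x_i)_{i<\omega}$ for $p$ in $K$. Infinitely many of the points $\eta x_i$ have the same type $q$ over $C_n$. By Kim's lemma and symmetry, $q$ does not fork over $\eta B$, so $\rho(q)=\rho(p)$. Hence every value of $\rho$ is an unavoidable color, and $\rho$ has finite range by Lemma \ref{Count}. This bounds the length of forking chains over finite sets, and therefore the SU-rank. The last assertion follows from Lachlan's theorem \cite{La} that superstable $\omega$-categorical theories are $\omega$-stable.
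\end{proof}

\subsection{Sharpness}

The assumption on one-point substructures in Corollary \ref{Categorical} is needed. A set partitioned by unary predicates into infinitely many infinite pieces is not $\omega$-categorical, and it has finite big Ramsey degrees \cite{BCR}. The converse of Theorem \ref{Main} fails even in finite languages, by examples of Sauer \cite{Sa} and, with finitely many constraints, of Hu \cite{Hu}.

Homogeneity is also needed. Given non-empty finite sets $s_0,\dots,s_{n-1}\subseteq\omega$, list the sets $\{i:m\in s_i\}$ as $m$ runs through $\bigcup_is_i$ in increasing order, and delete consecutive repetitions. Call the resulting word the \emph{pattern} of the tuple. Let $\mathbf F$ be the structure on the non-empty finite subsets of $\omega$ with one relation for each pattern. Up to isomorphism, it has one substructure of size one and infinitely many of size two.

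Every infinite block sequence $b_0<b_1<\cdots$ gives a self-embedding $s\mapsto\bigcup_{m\in s}b_m$ of $\mathbf F$. The tuples with a given pattern of length $\ell$ correspond to block sequences of length $\ell$, with one block for each letter. The Milliken--Taylor theorem \cite{Mi,Ta} says that for any finite coloring of the block sequences of length $\ell$, we can choose $(b_m)$ so that all those made of finite unions of the $b_m$ have the same color. So every finite substructure of $\mathbf F$ has big Ramsey degree one.

\section{Further consequences and questions}\label{QuestionSection}

In \cite[Section 7]{Z}, a big Ramsey expansion class is attached to every \fr structure with finite big Ramsey degrees. This class is shown there to have joint embedding and amalgamation when the automorphism group is Roelcke precompact. By Theorem \ref{Main}, that hypothesis always holds. The general theory of Roelcke precompact groups becomes available as well. For example, Evans and Tsankov \cite{ET} proved that every Roelcke precompact closed subgroup of $S_\infty$ has property (T).

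\begin{cor}
The automorphism group of a \fr structure with finite big Ramsey degrees has Kazhdan's property (T).
\end{cor}

Our proof uses the degrees of tuples whose length we do not control, through Proposition \ref{Bounded}. Single vertices would not suffice, since the random graph with countably many edge labels is indivisible.

\begin{que}
Let $\bK$ be a vertex-transitive \fr structure with infinitely many two-point substructures up to isomorphism. Must one of them have infinite big Ramsey degree?
\end{que}

Bice, de Rancourt, Hubi\v{c}ka, and Kone\v{c}n\'y \cite{BRHK} have introduced compact big Ramsey degrees for metric structures. Our argument does not transfer directly, because the construction of a ladder applies (\ref{Return}) infinitely often and approximation errors would accumulate.

\begin{que}
Does every separable, approximately ultrahomogeneous metric structure with compact big Ramsey degrees have a Roelcke precompact automorphism group?
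\end{que}

\end{document}
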